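\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\MHS}{\mathsf{MHS}}
\newcommand{\DB}{\mathrm{DB}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Harr}{\mathrm{Harr}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\ch}{\mathrm{ch}}
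\newcommand{\tto}{\rightsquigarrow}

\title[Absolute Hodge cohomology of powers and formality]{The absolute Hodge cohomology of powers detects mixed Hodge formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety. We prove that its first $n$ obstructions to mixed Hodge formality vanish if and only if its mixed Hodge diagram is formal in the homotopy $n$-category of mixed Hodge complexes, and if and only if the absolute Hodge complex of $X^{n+2}$ splits multiplicatively up to order $n$. Thus products in the absolute Hodge cohomology of the powers of $X$ detect mixed Hodge formality completely. We also show that every obstruction is needed: for each $n\geq1$ there is a rational variety with a multiplicative Chow-K\"unneth decomposition on which the first $n$ obstructions vanish and the next one does not.
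\end{abstract}

\maketitle

\section{Introduction}
The rational homotopy type of a complex algebraic variety $X$, together with its mixed Hodge structure, is recorded by a mixed Hodge diagram $\Aa(X)$. The variety is \textit{mixed Hodge formal} if this diagram is quasi-isomorphic to $H^*(X)$. Smooth projective varieties are formal as spaces \cite{DGMS}, but they can fail to be mixed Hodge formal \cite{CCM}. Magalh\~aes \cite{M1} measures the failure by a sequence of classes
\[ \theta_k\in\Harr_{\DB}^{k,2-k}(H^*(X)),\qquad k\geq3, \]
each defined once trivializations of the earlier ones have been chosen.

The main theorem of \cite{M2} interprets the first of these classes. For $X$ smooth and projective, $\theta_3$ vanishes exactly when $\Aa(X)$ and $H^*(X)$ are isomorphic commutative algebras in the triangulated category $D(\MHS)$. It is deduced there that if $\theta_3=0$, then the absolute Hodge (or Deligne-Beilinson) cohomology ring
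\begin{equation}\label{ext-eq}
0\to JH^*(X)\to H^*_\DB(X)\to\Hdg(X)\to0
\end{equation}
is a split square-zero extension of the ring of Hodge classes. It is also deduced that a multiplicative Chow-K\"unneth decomposition forces $\theta_3=0$.

Here we extend that theorem to all the obstructions, and we prove a converse to its corollary at every order. Call $X$ \textit{$n$-formal} if $\Aa(X)$ and $H^*(X)$ are isomorphic commutative algebras in the homotopy $n$-category of $D(\MHS)$ (Definition \ref{nformal-defi}). Let $P_\DB(X)$ be the commutative dg algebra (cdga) of \cite[\S5]{M2} which computes $H_\DB^*(X)$. Call it \textit{$n$-split} if the identity of $\Hdg(X)$ lifts to an $A_{n+1}$-morphism $\Hdg(X)\tto P_\DB(X)$. For $n=1$ these are the two conditions of the previous paragraph.

\begin{theo}\label{main-theo}
Let $X$ be a smooth complex projective variety and $n\geq1$. The following are equivalent.
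\begin{enumerate}
\item The obstructions $\theta_3,\dots,\theta_{n+2}$ vanish for some choices, or equivalently for all choices.
\item $X$ is $n$-formal.
\item $P_\DB(X^N)$ is $n$-split for every $N$.
\item $P_\DB(X^{n+2})$ is $n$-split.
\end{enumerate}
\end{theo}

The equivalence of (1) and (2) for $n=1$ is the theorem of \cite{M2}. The implication from (4) to (1) is new already for $n=1$. In that case it says that $\theta_3=0$ if and only if $H_\DB^*(X^3)$ is split, and one explicit double product decides the matter (Corollary \ref{double-coro}). The cube cannot be replaced by the square (Example \ref{curve-exam}). We do not know whether the exponent $n+2$ is the least possible for $n\geq2$. Proposition \ref{general-prop} gives the form that the equivalence of (1) and (2) takes for an arbitrary variety.

\begin{coro}\label{main-coro}
A smooth projective variety $X$ is mixed Hodge formal if and only if $H^*_\DB(X^3)$ is split and $P_\DB(X^N)$ is a formal cdga for every $N$. If $H^1(X)=0$ and $\dim X=d\geq2$, it suffices to take $N=2d$.
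\end{coro}

Our second theorem shows that the conditions of Theorem \ref{main-theo} become strictly stronger at each step.

\begin{theo}\label{exam-theo}
For every $n\geq1$ there is a smooth projective rational variety which has a multiplicative Chow-K\"unneth decomposition and is $n$-formal but not $(n+1)$-formal. Its first non-zero obstruction is therefore $\theta_{n+3}$.
\end{theo}

Both theorems hold with coefficients in any subfield of $\RR$. The varieties of Theorem \ref{exam-theo} are blow-ups of products of Grassmannians, and their obstruction comes from the regulator of a class in $K_n$ of a point or of an elliptic curve.

Examples with $\theta_3\neq0$ go back to Carlson, Clemens and Morgan \cite{CCM}. Examples with $\theta_4\neq0$ come from the triple ABC Massey products of Placini, Stelzig and Zoller \cite{PSZ} and of Mart\'in-Merch\'an and Stelzig \cite{MS}; see \cite{M1} and \cite[Remark 7.7]{M2}. The idea of creating obstructions by blowing up is taken from \cite{CCM} and \cite{PSZ}. We know of no earlier smooth projective variety whose first non-zero obstruction lies beyond $\theta_4$. Independence of choices was known for $\theta_3$ and, under further hypotheses, for $\theta_4$ \cite[Proposition 4.18]{M1}. Massey products in Deligne cohomology were introduced by Deninger \cite{Den}. The link between multiplicative decompositions and formality appears in work of Petersen and Tommasi \cite[\S2.1]{PT}. By Theorem \ref{exam-theo}, the isomorphism of algebras that such a decomposition provides in $D(\MHS)$ need not lift to cdga's.

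\medskip
\noindent\textbf{Organization of the paper:} Section \ref{formal-sec} compares $n$-formality with the obstructions and proves a lemma on their restriction along algebra maps. In section \ref{split-sec} we detect Hochschild classes by diagonals and prove Theorem \ref{main-theo} and its corollaries. Section \ref{geo-sec} contains the proof of Theorem \ref{exam-theo}.

\section{Formality up to a given order}\label{formal-sec}
\subsection{Conventions}
Fix a subfield $\Bbbk\subset\RR$. Varieties called smooth and projective are connected. We regard $D(\MHS)$ as a symmetric monoidal $\infty$-category, modelled by the dg-enrichment $I\Gamma$ of \cite[\S6.1]{M2}, and we allow ind-objects. Then $\Aa$ is a functor from varieties to commutative algebras in $D(\MHS)$ \cite{CH}. It satisfies the K\"unneth formula and descent for Zariski covers and blow-up squares, as one checks on singular cohomology.

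Except in Proposition \ref{general-prop}, pure Hodge structures are polarizable, so they form a semisimple category. For $V$ pure of negative weight, put
\[ JV=V_\CC/(V+F^0V_\CC)=\mathrm{Ext}^1_\MHS(\Bbbk,V). \]
Since $V\cap F^0V_\CC=0$, the functor $J$ is exact on such structures.

A \textit{split algebra} $E$ is a cdga in direct sums of pure Hodge structures of non-negative weights. An element of degree $p$ and weight $w$ has \textit{depth} $w-p$. A \textit{pure algebra} is a finite-dimensional connected split algebra concentrated in depth $0$. If $g$ is an automorphism of $E_\CC$ such that $g-1$ lowers weights, we write $E_g=(E,W,g^{-1}F)$. This is a cdga in mixed Hodge structures.

Let $R\to H$ be a morphism of pure algebras. The Hochschild cochains $R^{\otimes k}\to H$ of degree $q$ form a Hodge structure of weight $q$, and so does the cohomology $\HH^{k,q}(R,H)$. The Harrison cohomology $\Harr^{k,q}(R,H)$ is a natural direct summand of it \cite{Barr}.

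\subsection{The homotopy $n$-category}
Let $R$ be a graded algebra in $\MHS$. An \textit{$A_k$-morphism} $R\tto A$ is a family $f_l\in I\Gamma(R^{\otimes l},A)^{1-l}$, for $1\leq l\leq k$, which satisfies the equations of an $A_\infty$-morphism in arities at most $k$. It is a \textit{$C_k$-morphism} if the $f_l$ vanish on shuffles.

Equivalently, an $A_k$-morphism is a morphism from $T_k(R)$, the non-unital tensor algebra on the words $[a_1|\cdots|a_l]$ with $l\leq k$, with the cobar differential. As $T_k(R)$ is cofibrant, the existence of such a morphism depends only on the quasi-isomorphism type of $A$. The same holds for $C_k$-morphisms. If $R$ is pure, a word of length $l$ has depth $l-1$. In that case an $A_k$-morphism $R\tto E_g$ consists of:
\begin{itemize}
\item a $W$-filtered dga map $f:T_k(R)\to E$ defined over $\Bbbk$;
\item a $W$-filtered dga map $f':T_k(R)_\CC\to E_\CC$ such that $gf'$ preserves $F$;
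\item a $W$-filtered homotopy between $f$ and $f'$ over $\CC$.
\end{itemize}

\begin{defi}\label{nformal-defi}
A mixed Hodge diagram $A$ is \textit{$n$-formal} if there is a $C_{n+1}$-morphism $H^*(A)\tto A$ inducing the identity on cohomology.
\end{defi}

This is formality in the homotopy $n$-category, by which we mean the dg-category with morphism complexes $\tau_{\geq1-n}\tau_{\leq0}I\Gamma$. Indeed, an $\infty$-morphism in that category has components $f_1,\dots,f_n$, and its equation of arity $n+1$ is required to hold modulo boundaries. This says that some $f_{n+1}$ exists. For $n=1$ we recover isomorphism of commutative algebras in the triangulated category $D(\MHS)$.

We recall the obstructions from \cite[Theorem 4.17]{M1} and \cite[\S4.3]{M2}. A diagram $A$ has a minimal model $(H,m^\Bbbk,m^\CC,\varphi)$, made of two $C_\infty$-structures on its cohomology and an $\infty$-isotopy between them. Suppose that $m^\Bbbk_l=m_l^\CC=0$ for $3\leq l\leq n+1$ and $\varphi_l=0$ for $2\leq l\leq n$. Then $\theta_{n+2}$ is the class of $(m^\Bbbk_{n+2},m^\CC_{n+2},\varphi_{n+1})$. If it vanishes, one chooses two isotopies and a homotopy which remove this triple. If all the obstructions vanish, $A$ is formal. We write $\pi(\theta_{n+2})\in\Harr_{\mathrm{Ext}}^{n+1,-n}(H)$ for the class of $\varphi_{n+1}$.

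\begin{prop}\label{general-prop}
An arbitrary mixed Hodge diagram $A$ is $n$-formal if and only if, for some choices, $\theta_3,\dots,\theta_{n+1}$ and $\pi(\theta_{n+2})$ vanish.
\end{prop}
\begin{proof}
We show that both conditions are equivalent to the existence of a minimal model with
\begin{equation}\label{trivial-eq}
m_l^\Bbbk=m_l^\CC=0\quad(3\leq l\leq n+1),\qquad\varphi_l=0\quad(2\leq l\leq n+1).
\end{equation}
The equation $\pi(\theta_{n+2})=0$ says that $\varphi_{n+1}=a+b+\delta h$, with $a$ defined over $\Bbbk$ and $b\in F^0$. The isotopies with components $\pm a$ and $\pm b$ in arity $n+1$, together with the homotopy $h$, remove $\varphi_{n+1}$. They do not change $m_l$ for $l\leq n+1$. This gives \eqref{trivial-eq}, and the converse is clear.

Under \eqref{trivial-eq}, the identity is a $C_{n+1}$-morphism from $H$ to the model. Conversely, a $C_{n+1}$-morphism from $H$ to a minimal model consists of $C_{n+1}$-morphisms $f^\Bbbk$ and $f^\CC$ and a homotopy $\varphi f^\Bbbk\simeq f^\CC$. Extend $f^\Bbbk$ and $f^\CC$ by zero to isotopies, and transport the two structures along them. The new structures satisfy the first half of \eqref{trivial-eq}, and the new $\varphi$ is homotopic to the identity in arities at most $n+1$. Extending this homotopy by zero and applying it to $\varphi$ gives the second half.
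\end{proof}

\begin{rema}
In general $\pi(\theta_{n+2})$ cannot be replaced by $\theta_{n+2}$. Consider the $\CC^*$-bundle associated with the divisor of the origin on an elliptic curve. It has a split model, so it is $1$-formal. It also has a non-trivial triple Massey product, so $\theta_3\neq0$.
\end{rema}

\subsection{Restriction of the obstructions}
A \textit{resolution} of a pure algebra $H$ is a split algebra $\Lambda$ of non-negative depth with a quasi-isomorphism $\epsilon:\Lambda\to H$. Let $\xi$ be a derivation of $\Lambda_\CC$ which has degree $0$ and weight $-i<0$ and commutes with $d$. A morphism of pure algebras $\rho:R\to H$ lifts to a weight-preserving dga map $f:T_\infty(R)\to\Lambda$, and any lift defined on a sub-dga generated by words extends. The restriction of $\epsilon\xi f$ to the words of length $i+1$ is a Hochschild cocycle.

Its class does not depend on the lift, even if the lift is only defined over $\CC$. Indeed, two lifts differ by $dh+hd$ for a derivation homotopy $h$ which raises depth by one. The two cocycles then differ by $\epsilon\xi hd$, which is a coboundary. We denote the class for $\rho=\mathrm{id}$ by
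\[ c(\xi)\in\HH^{i+1,-i}(H,H)_\CC. \]
For general $\rho$ the class is $\rho^*c(\xi)$.

Now let $X$ be smooth and projective, let $H=H^*(X)$, and let $\Lambda$ be the commutative cobar-bar resolution of $H$. By \cite{DGMS}, both $C_\infty$-structures of a minimal model are formal, the complex one compatibly with $F$. They can be made strict without changing the first obstruction under consideration. This is because truncated $\infty$-automorphisms of $H$ extend, by exponentiating cocycles, so the straightening isotopies can be taken trivial in low arities. Hence, if $\theta_3,\dots,\theta_{i+1}$ vanish, then
\begin{equation}\label{normal-eq}
\Aa(X)\simeq\Lambda_g,\qquad g=1+\xi+(\text{terms of weight}<-i),
\end{equation}
where $\xi$ is a derivation of weight $-i$ \cite[Remark 3.10]{M2}. The class $\phi_{i+1}=\pi(\theta_{i+2})$ is the image of $c(\xi)$ in $J\Harr^{i+1,-i}(H,H)$. It vanishes if and only if $\theta_{i+2}$ does \cite[Theorem 4.11]{M2}.

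\begin{lemm}\label{restr-lemm}
Let $\Lambda$ be a resolution of a pure algebra $H$ with top degree $2d$, and let $g$ be as in \eqref{normal-eq}. Suppose that a morphism of pure algebras $\rho:R\to H$ lifts to an $A_{i+1}$-morphism $R\tto\Lambda_g$. Then $\rho^*c(\xi)$ vanishes in $J\HH^{i+1,-i}(R,H)$. It suffices that the lift be defined on the words of weight at most $2d+i$.
\end{lemm}
\begin{proof}
Let $f$ and $f'$ be the two ends of the lift. Then $u=\epsilon f$ and $v=\epsilon gf'$ are $A_{i+1}$-morphisms from $R$ to $H_\CC$ with first component $\rho$. The first is defined over $\Bbbk$ and the second preserves $F$.

The map $f'$ does not raise depth, and $g-1$ lowers it by at least $i$. So $v$ agrees with $\epsilon f'$ on the words of length at most $i$. On the words of length $i+1$ the difference is $c=\epsilon\xi\,\mathrm{gr}(f')$, which represents $\rho^*c(\xi)$. Therefore $v$ is homotopic to $u+c$, the morphism obtained by adding $c$ to the top component of $u$. This relation persists when $u$ and $v$ are replaced by homotopic morphisms.

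Suppose that $u_l=v_l=0$ for $1<l<k$, where $2\leq k\leq i$. Then $u_k$ and $v_k$ are cocycles, and the homotopy shows that they are cohomologous. Their common class is a Hodge class in $\HH^{k,1-k}(R,H)$. This group has negative weight, so the class is zero. Hence $u_k$ is the coboundary of a cochain defined over $\Bbbk$, and $v_k$ is the coboundary of a cochain in $F^0$. We remove $u_k$ by a homotopy defined over $\Bbbk$, and $v_k$ by a homotopy in $F^0$.

By induction we may assume that $u_l=v_l=0$ for $1<l\leq i$. The homotopy then gives
\[ c=v_{i+1}-u_{i+1}+\delta h \]
for some cochain $h$. Since $J$ is exact, the class of $c$ vanishes in $J\HH^{i+1,-i}(R,H)$. All the cochains used have values in $H$ and weight at least $-i$, so they are supported on words of weight at most $2d+i$.
\end{proof}

\begin{coro}\label{indep-coro}
Conditions (1) and (2) of Theorem \ref{main-theo} are equivalent. Moreover, $X$ is mixed Hodge formal if and only if it is $n$-formal for all $n$.
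\end{coro}
\begin{proof}
If the obstructions vanish for some choices, then $X$ is $n$-formal by Proposition \ref{general-prop}. If $X$ is $n$-formal, apply Lemma \ref{restr-lemm} with $\rho=\mathrm{id}$. It shows inductively that $\phi_2,\dots,\phi_{n+1}$ vanish, whatever choices are made. The last statement follows.
\end{proof}

\section{Splitting of the Deligne-Beilinson cohomology of powers}\label{split-sec}
For $Y$ smooth and projective, we view $\Hdg(Y)$ as a pure subalgebra of $H^*(Y)$. Morphisms and formality of $P_\DB(Y)=\bigoplus_pP_\DB(Y,p)$ are understood to respect the grading by $p$. Since $\Hdg(Y)$ is a sum of Tate structures, an $A_k$-morphism $\Hdg(Y)\tto P_\DB(Y)$ is the same as an $A_k$-morphism $\Hdg(Y)\tto\Aa(Y)$.

\subsection{Detecting Hochschild classes with diagonals}
Let $H=H^*(X)$, and number the factors of $X^N$ from $0$ to $N-1$. For a cochain $\phi:H^{\otimes k}\to H$, let $\phi^{(r)}$ be the cochain of $H^{\otimes N}$ which applies $\phi$ in the factor $r$ and multiplies in the other factors, with the Koszul signs. Let $\Delta_{pq}\in\Hdg(X^N)$ be the class of the diagonal $x_p=x_q$. For distinct $p,q,r$ we have
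\begin{equation}\label{diag-eq}
\Delta_{pq}\Delta_{pr}=\Delta_{pq}\Delta_{qr}=\Delta_{pr}\Delta_{qr}.
\end{equation}

\begin{prop}\label{diag-prop}
Let $N\geq k+1\geq3$ and $R=\Hdg(X^N)$. The map
\[ \HH^{k,q}(H,H)\to\HH^{k,q}(R,H^{\otimes N}),\qquad\phi\mapsto\phi^{(0)}|_R, \]
is injective.
\end{prop}
\begin{proof}
Restricting to the classes from the first $k+1$ factors, and applying the augmentation in the other factors, we may assume that $N=k+1$. Put
\[ \hat\phi=\phi^{(0)}(\Delta_{01},\dots,\Delta_{0k}),\qquad\mathfrak a=(\Delta_{01},\Delta_{12},\dots,\Delta_{k-1,k},\Delta_{0k})\subset H^{\otimes N}. \]
By Poincar\'e duality, $\phi\mapsto\hat\phi$ is an isomorphism from the space of $k$-cochains onto $H^{\otimes N}$.

Let $\partial^0,\dots,\partial^k$ be the cofaces of the Hochschild complex. For $0<l<k$, equation \eqref{diag-eq} gives
\[ \widehat{\partial^l\psi}=\Delta_{l,l+1}\cdot\psi^{(0)}(\Delta_{01},\dots,\Delta_{0l},\Delta_{0,l+2},\dots,\Delta_{0k}). \]
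As $\psi$ varies, the second factor runs through all classes not involving the factor $l+1$. So the image of $\partial^l$ corresponds to the ideal $(\Delta_{l,l+1})$. In the same way, the images of $\partial^0$ and $\partial^k$ correspond to $(\Delta_{01})$ and $(\Delta_{0k})$.

By the normalization theorem, the quotient of a cosimplicial vector space by the images of the $\partial^l$ with $l\geq1$, with differential $\partial^0$, has the same cohomology. Consequently
\begin{equation}\label{inj-eq}
\HH^k(H,H)\to H^{\otimes N}/\mathfrak a,\qquad\phi\mapsto\hat\phi,\qquad\text{is injective.}
\end{equation}

We now build a test cycle. Label an interval of $\{0,\dots,k\}$ by $k$ if it contains $k$, and by its least element otherwise. Given $\sigma\in S_k$, start from the partition into singletons. At step $l$, merge the two intervals containing $\sigma(l)-1$ and $\sigma(l)$. If their labels are $p<q$, put $x_l^\sigma=\Delta_{pq}$. These elements have three properties.
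\begin{enumerate}
\item[(a)] The elements $x_1^\sigma=\Delta_{\sigma(1)-1,\sigma(1)}$ and $x_k^\sigma=\Delta_{0k}$ lie in $\mathfrak a$.
\item[(b)] Exchanging $\sigma(l)$ and $\sigma(l+1)$ affects only $x_l^\sigma$ and $x_{l+1}^\sigma$, and it preserves their product. This is clear if the two steps involve four intervals, and it is \eqref{diag-eq} if they involve three.
\item[(c)] We have $x_l^{\mathrm{id}}=\Delta_{0l}$. If $\sigma\neq\mathrm{id}$, some $x_l^\sigma$ does not involve the factor $0$.
\end{enumerate}
Put $z=\sum_\sigma\mathrm{sgn}(\sigma)[x_1^\sigma|\cdots|x_k^\sigma]$. For any cochain $b:R^{\otimes(k-1)}\to H^{\otimes N}$, the inner terms of $(\delta b)(z)$ cancel in pairs by (b), and the outer terms lie in $\mathfrak a$ by (a). Hence $(\delta b)(z)\in\mathfrak a$.

Represent a class by a normalized cocycle $\phi$. Then $\phi^{(0)}(z)=\hat\phi$ by (c). If $\phi^{(0)}|_R$ is a coboundary, it follows that $\hat\phi\in\mathfrak a$. The class of $\phi$ then vanishes by \eqref{inj-eq}.
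\end{proof}

\subsection{Proof of the main theorem}
Suppose that $\Aa(X)\simeq\Lambda_g$ as in \eqref{normal-eq}, and let $\phi$ represent $c(\xi)$. Then $\Aa(X^N)$ is modelled by the resolution $\Lambda^{\otimes N}$ of $H^{\otimes N}$, twisted by $g^{\otimes N}$. The leading term of $g^{\otimes N}-1$ is $\sum_r\xi^{(r)}$, where $\xi^{(r)}$ acts in the factor $r$, and
\begin{equation}\label{sum-eq}
c\Big(\sum_r\xi^{(r)}\Big)=\sum_r[\phi^{(r)}].
\end{equation}
Indeed, $c(\xi^{(0)})$ can be computed in the quotient resolution $\Lambda\otimes H^{\otimes(N-1)}$. There we may use the lift $f\otimes\mathrm{id}$, which gives $\phi^{(0)}$. The other terms are treated in the same way.

\begin{proof}[Proof of Theorem \ref{main-theo}]
Conditions (1) and (2) are equivalent by Corollary \ref{indep-coro}, and (3) implies (4).

Assume (1). Then \eqref{normal-eq} holds with $i=n+1$, so $g^{\otimes N}$ fixes all elements of depth at most $n$. Choose a lift $T_{n+1}(\Hdg(X^N))\to\Lambda^{\otimes N}$ which is a morphism of Hodge structures. It sends the generators to elements of depth at most $n$, so it also preserves the twisted Hodge filtration. This proves (3).

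Assume (4), and put $N=n+2$ and $R=\Hdg(X^N)$. Suppose that $\theta_3,\dots,\theta_{i+1}$ vanish for some $1\leq i\leq n$, a condition which is empty for $i=1$. Let $\phi$ represent $\phi_{i+1}$. By Lemma \ref{restr-lemm} and \eqref{sum-eq},
\[ \sum_r[\phi^{(r)}|_R]=0\quad\text{in }J\HH^{i+1,-i}(R,H^{\otimes N}). \]
The K\"unneth components of a Hodge class are Hodge classes. So $R$, and with it the Hochschild complex, is graded by the $N$ K\"unneth degrees. The cocycle $\phi^{(r)}$ has degree $-i$ for the $r$-th of these gradings and degree $0$ for the others. Each term of the sum therefore vanishes.

The map of Proposition \ref{diag-prop} is an injective morphism of Hodge structures of weight $-i$, so it stays injective after applying $J$. Hence $\phi_{i+1}=0$, and (1) follows by induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-coro}]
Suppose that $X$ is mixed Hodge formal. Then $P_\DB(X^N)\simeq P_\DB(H^{\otimes N})$. On the semisimple category of pure Hodge structures of non-positive weight, the surjection $V_\CC\to V_\CC/(V+F^0V_\CC)$ has a natural section $s$. Multiplication by a Hodge class is a morphism of Hodge structures, so $s$ is linear over the Hodge classes. Therefore
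\[ \Hdg(X^N)\oplus dt\cdot s(JH^*(X^N))\subset P_\DB(H^{\otimes N}) \]
is a sub-cdga. It has zero differential, it is a split square-zero extension, and its inclusion is a quasi-isomorphism.

Conversely, suppose that $H^*_\DB(X^3)$ is split. By Theorem \ref{main-theo} with $n=1$, so is $H^*_\DB(X^N)$ for every $N$. If $P_\DB(X^N)$ is formal, compose a splitting with an $A_\infty$-morphism $H_\DB^*(X^N)\tto P_\DB(X^N)$ inducing the identity. This shows that $P_\DB(X^N)$ is $n$-split for all $n$, so $X$ is $(N-2)$-formal. Now apply Corollary \ref{indep-coro}.

Finally, if $H^1(X)=0$, a normalized cochain of arity $k$ and degree $1-k$ takes values in degrees at least $k+1$. So $\phi_k=0$ for $k\geq2d$, and $(2d-2)$-formality implies formality.
\end{proof}

\subsection{Double products on the cube}
Given Hodge classes $a,b$ on $Y$ with $ab=0$, the double product $\langle a,b\rangle_\DB$ is the product of lifts of $a$ and $b$ to $H^*_\DB(Y)$, taken modulo $a\cdot JH^*(Y)+JH^*(Y)\cdot b$. It equals the value of $\phi_2(Y)$ at $(a,b)$ \cite[Proposition 7.3]{M2}. Let $\lambda$ be the automorphism of $H^{\otimes3}$ which multiplies $H^l\otimes H\otimes H$ by $2^l$.

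\begin{coro}\label{double-coro}
The obstruction $\theta_3$ of $X$ vanishes if and only if
\[ \langle\lambda\Delta_{01}-\Delta_{12},\ \lambda\Delta_{02}\rangle_\DB=0\quad\text{on }X^3. \]
\end{coro}
\begin{proof}
If $\theta_3=0$, then $H^*_\DB(X^3)$ is split and all double products vanish. For the converse, let $\phi$ be a normalized cocycle representing $\phi_2$. Put $\Phi=\sum_r\phi^{(r)}$, $a=\Delta_{01}-\Delta_{12}$ and $b=\Delta_{02}$. The product $ab$ is zero in the Chow ring, so $\Phi(a,b)$ vanishes modulo the indeterminacy. Since $\phi$ has degree $-1$,
\[ \lambda^{-1}\Phi(\lambda a,\lambda b)=\Phi(a,b)+\phi^{(0)}(a,b)=\Phi(a,b)+\hat\phi. \]
Both $a$ and $b$ lie in $\mathfrak a$. So if $\langle\lambda a,\lambda b\rangle_\DB=0$, then $\hat\phi$ vanishes in $J(H^{\otimes3}/\mathfrak a)$, taken in the relevant degree and twist. By \eqref{inj-eq}, $\phi_2=0$.
\end{proof}

\begin{exam}\label{curve-exam}
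Let $\Bbbk=\QQ$, let $X$ be a very general curve of genus $g\geq3$, and put $h=K_X/(2g-2)$. The ring $\Hdg(X^2)$ is generated by $h_0$, $h_1$ and $\Delta_{01}$. The zero-cycles $h_0h_1$, $h_0\Delta_{01}$, $h_1\Delta_{01}$ and $\Delta_{01}^2/(2-2g)$ have the same degree and the same Albanese image, and $h_0^2=h_1^2=0$. So the cycle classes of the generators split $H^*_\DB(X^2)$.

On the other hand, the modified diagonal of $X^3$ \cite{GS} is a homologically trivial polynomial in divisors. If $H^*_\DB(X^3)$ were split, its Abel-Jacobi invariant would lie in $\Hdg(X^3)\cdot J^1H^1(X^3)$. It would then have no component in the primitive part of $\bigwedge^3H^1(X)$. But that component is a non-zero multiple of the invariant of the Ceresa cycle \cite{CvG}, which is not torsion \cite{Cer,Har}. So $\theta_3\neq0$, although $H^*_\DB(X^2)$ is split.
\end{exam}

\section{Higher obstructions in complex geometry}\label{geo-sec}
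Fix $j=n+1\geq2$. We construct a variety on which $\theta_3,\dots,\theta_{j+1}$ vanish and $\theta_{j+2}$ does not. Propositions \ref{vanish-prop} and \ref{nonvanish-prop} together prove Theorem \ref{exam-theo}.

\subsection{A vector bundle on an algebraic sphere}
Write $j=2m-e$ with $e\in\{0,1\}$. Let $C$ be a point if $e=0$. If $e=1$, let $C$ be the elliptic curve $X_0(11)$, with origin $o$. There is a class $\kappa\in K_{j-1}(C)$ whose regulator
\[ \ch_m(\kappa)\in H^{1-j}_\DB(C,m)=J\big(H^e(C)(m)\big) \]
is non-zero over $\RR$, and hence over $\Bbbk$. For $j=2$, take $\kappa=2\in\CC^*$. For the other even $j$, this follows from Borel's theorem for $K_{2m-1}(\QQ(i))$ and the comparison of regulators \cite{Bor,Bur}. For odd $j$, it follows from Beilinson's theorem that the regulator of $K_{2m-2}$ of a modular curve spans the real Deligne cohomology when $m\geq2$ \cite{Bei2}. The other components $\ch_p(\kappa)$ vanish for degree reasons. Note that $H^e(C)(m)$ has weight $-j$.

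We move $\kappa$ to $K_0$ of a sphere made of linear spaces, in the spirit of \cite{DW}. Put $s=j+1$ and $a=j+2$. Consider $\PP^{as-1}$ with block coordinates $z_1,\dots,z_s\in\CC^a$, and set
\[ \Sigma_i=\{z_i=0\},\qquad\Sigma=\bigcup_i\Sigma_i,\qquad Z_i=\Sigma_i\times C,\qquad Z=\Sigma\times C. \]
The open cover of $\Sigma$ by the sets $\{z_i\neq0\}$ has nerve $\partial\Delta^j\simeq S^{j-1}$. This gives a class $u\in H_\DB^{j-1}(\Sigma,0)$. Its image in $H^{j-1}(\Sigma)$ is non-zero. Indeed, on the real sphere formed by the points of $\Sigma$ with $z_i=(t_i,0,\dots,0)$ and $t_i\geq0$, the cover restricts to the cover by open stars.

By Zariski descent for $K$-theory \cite{TT}, the cover gives a map $\mathrm{Map}(S^{j-1},K(C))\to K(Z)$. It sends $\kappa$ to a class $\kappa_Z\in K_0(Z)$. The Chern character is a map of presheaves (\cite{Gil}, \cite[\S5]{Bei1}), so
\[ \ch(\kappa_Z)=\eta,\qquad\text{where }\eta=u\cdot\ch_m(\kappa)\in J\big(H^{2m-1}(Z)(m)\big). \]
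The restriction of $\kappa_Z$ to $Z_i$ is zero, because the induced cover of $Z_i$ has contractible nerve.

\begin{lemm}\label{bundle-lemm}
There are a power $L$ of $\Oo(1)\boxtimes\Oo(3o)$ (of $\Oo(1)$ if $e=0$) and a closed embedding of $Z$ in a product $G$ of a Grassmannian and a projective space, with the following properties. Write $\ell=c_1(L)$.
\begin{enumerate}
\item The ring $H^*(G)$ is a polynomial ring on Chern classes modulo a regular sequence in degrees greater than $2\dim Z+2$.
\item These Chern classes pull back to polynomials in $\eta$ and $\ell$ in $H^*_\DB(Z)$. Some $\gamma\in H^{2m}(G)$ pulls back to $\eta$.
\item The Chow ring of $G$ pulls back to the subring of $CH^*(Z_i)_\QQ$ generated by $\ell$.
\end{enumerate}
\end{lemm}
\begin{proof}
Write $\kappa_Z=[V']-[V'']$, and choose $L$ such that there is a surjection $(L^{-1})^{\oplus r}\to V''$. Add its kernel to $V'$, and twist by a large power $L^f$. We obtain a globally generated bundle $V$ with
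\[ [V]=(\kappa_Z+r[L^{-1}])[L]^f. \]
Sections of $V$ and of $L$ define the embedding, and (1) holds if we use enough sections, with repetitions allowed. Claim (2) follows from
\[ \eta=\ch(V)\exp(-f\ell)-r\exp(-\ell). \]
Claim (3) holds because $\kappa_Z$ vanishes on $Z_i$.
\end{proof}

\subsection{The blow-up}
Let $Y$ be a projective variety containing $Z$. Identify $Z$ with $Z\times\{0\}\subset Y\times\PP^M$, where $0$ is a coordinate point, and let $\PP^{M-1}$ be the opposite coordinate hyperplane. Let $\Bl_M(Y)$ be obtained from $Y\times\PP^M$ by blowing up $Z_1$, then the strict transform of $Z_2$, and so on up to $Z_s$.

The centres $Z_i'$ are iterated blow-ups of the $Z_i$ which do not depend on $Y$ or $M$. Taking $Y=\PP^{as-1}\times C$ shows that each is the product of $C$ and a smooth toric variety. Our example is
\[ X=\Bl_M(G),\qquad M=\dim G+3. \]
It is smooth, projective and rational, of dimension $d=2M-3$.

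\begin{lemm}\label{square-lemm}
For all $M''\geq M'\geq2$, the maps
\[ \Aa(\Bl_{M''}G)\to\Aa(\Bl_{M'}G)\to\Aa(G\times\PP^{M'-1})\times^h_{\Aa(Z\times\PP^{M'-1})}\Aa(\Bl_{M'}Z) \]
induce isomorphisms on cohomology in degrees at most $2M'-2$.
\end{lemm}
\begin{proof}
At each stage of the construction of $\Bl_{M'}(Y)$, the strict transform of $Y\times\{0\}$ has a neighbourhood which is the total space of a vector bundle of rank $M'$. This bundle is trivial at the start, and each blow-up twists it by the ideal of the exceptional divisor.

So the $i$-th exceptional divisor has the form $D_i=\PP(K_i\times_{Z_i'}N_i)$. Here $K_i$ is a cone over $Z_i'$, and $N_i$ is a bundle of rank $M'$ which does not depend on $Y$. The complement of $\PP(N_i)$ in $D_i$ is a vector bundle of rank $M'$ over $\PP(K_i)$. Hence $H^*(D_i,\PP(N_i))$ is concentrated in degrees at least $2M'$. The same is true of $H^*(Y\times\PP^{M'},Y\times\PP^{M'-1})$.

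By descent for blow-up squares, the cone of $\Aa(Y\times\PP^{M'})\to\Aa(\Bl_{M'}Y)$ is an iterated extension of the cones of the maps $\Aa(Z_i')\to\Aa(D_i)$. Comparing $Y=G$ with $Y=Z$, we find that the fibre of the second map of the lemma lies in degrees at least $2M'$. Comparing $M''$ with $M'$ gives the same bound for the first map.
\end{proof}

\begin{lemm}\label{toric-lemm}
On the closed torus-invariant subvarieties of a toric variety, $\Aa$ is equivalent to a functor with values in split algebras, compatibly with products. If $e=1$, there is also an equivalence $\Aa(C)\simeq H^*(C)$ under which the class of $o$ in $H^*_\DB(C)$ has no Jacobian part.
\end{lemm}
\begin{proof}
Let $O$ be a torus or an elliptic curve. The fibre of the restriction of $\tau_{\leq1}\Aa(O)$ to the origin is $H^1(O)[-1]$. The induced map $\Sym(H^1(O)[-1])\to\Aa(O)$ is an equivalence, and it is natural for homomorphisms. The claim about $o$ follows from naturality for $-1$, which fixes $o$ and acts by $-1$ on the Jacobian.

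Let $Y$ be a closed invariant subvariety of a toric variety. The affine chart $U_\sigma$ of a cone $\sigma$ retracts onto its closed orbit $O_\sigma$, naturally in $\sigma$. The intersection $Y\cap U_\sigma$ is empty if $O_\sigma\not\subset Y$. Otherwise its projection to $O_\sigma$ is a homotopy equivalence. By Zariski descent,
\[ \Aa(Y)\simeq\operatorname*{holim}_{O_\sigma\subset Y}\Sym(H^1(O_\sigma)[-1]), \]
and the transition maps come from homomorphisms of tori. The Thom-Whitney totalization of this diagram is a split algebra, and it is functorial in $Y$.
\end{proof}

\subsection{Vanishing of the lower obstructions}
The next lemma is an analogue of the principle of Fern\'andez and Mu\~noz \cite{FM} that the formality of a manifold is decided by its model up to the middle dimension.

\begin{lemm}\label{dual-lemm}
Let $\rho:R\to H$ be a morphism of pure algebras which is bijective in degrees at most $d+1$. Suppose that $H$ satisfies Poincar\'e duality in dimension $2d$. Then
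\[ \rho^*:\Harr^{i+1,-i}(H,H)\to\Harr^{i+1,-i}(R,H) \]
is injective for $i\geq2$.
\end{lemm}
\begin{proof}
Grade $R$ and $H$ by weight, and choose a weight-graded Sullivan model $\Lambda_R$ of $R$. Let $\Lambda_H=\Lambda_R\otimes\Sym(V)$ be a relative minimal model of $\rho$. Then $V$ lies in degrees at least $d+1$. The map $\rho^*$ is the part of weight $-i$ of
\[ H^0\Der(\Lambda_H,H)\to H^0\Der(\Lambda_R,H). \]
Its kernel is thus a quotient of the part of weight $-i$ of $H^0\mathrm{Hom}_{\Lambda_H}(\Omega,H)$, where $\Omega=\Lambda_H\otimes V$ is the module of relative differentials. This module is semifree. By Poincar\'e duality, the group just mentioned is dual to the part of weight $2d+i$ of $H^{2d}(\Omega)$.

The universal derivation $\Lambda_H/\Lambda_R\to\Omega$ is a chain map. It is bijective in degrees at most $2d+1$, since $\Sym^2V$ starts in degree $2d+2$. So $H^{2d}(\Omega)$ is an extension of $\ker(\rho^{2d+1})$ by $\mathrm{coker}(\rho^{2d})$. Its only weights are $2d+1$ and $2d$.
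\end{proof}

\begin{prop}\label{vanish-prop}
The variety $X$ has a multiplicative Chow-K\"unneth decomposition, and its obstructions $\theta_3,\dots,\theta_{j+1}$ vanish.
\end{prop}
\begin{proof}
\textit{Step 1: the first obstruction.} We use the following result of Shen and Vial \cite[\S3]{SV}. Consider a finite set of smooth closed subvarieties of a smooth projective variety, which contains the ambient variety and is closed under non-empty scheme-theoretic intersections. Suppose that each member has a self-dual multiplicative Chow-K\"unneth decomposition for which its Chern classes have grade $0$, and that all inclusions have grade $0$. Then successive blow-ups along the strict transforms of members again have such a decomposition.

We apply this to $G\times\PP^M$ and the intersections of the $Z_i$. The latter are products of $C$ with projective spaces, and we give them the product decompositions defined by $o$. Their Chern classes and their mutual inclusions have grade $0$. The diagonal of $G\times\PP^M$ is a sum of exterior products of cycles. So the inclusions into $G\times\PP^M$ have grade $0$ by Lemma \ref{bundle-lemm}(3). Hence $X$ has a multiplicative decomposition, and $\theta_3=0$ by \cite[Proposition 8.6]{M2}.

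\textit{Step 2: a model which is split up to weight $-j$.} Put $w=2d+j$, and choose $M'\geq M$ with $2M'-2\geq w+2$. Let $X'=\Bl_{M'}G$, and let $S$ be the fibre product in Lemma \ref{square-lemm}. We claim that $S\simeq E_g$ for a split algebra $E$ and an automorphism $g$ such that $g-1$ lowers weights by at least $j$.

The map $Z\times\PP^{M'-1}\to\Bl_{M'}Z$ is the product of $C$ with an inclusion of invariant subvarieties of a toric variety. By Lemma \ref{toric-lemm}, it is modelled by a morphism of split algebras $E_B\to E_Z\otimes E_P$, where $E_Z$ and $E_P$ model $Z$ and $\PP^{M'-1}$.

The model $E_Z$ decomposes each class in $H^0_\DB(Z,p)$ into a Hodge part and a Jacobian part. The classes whose Jacobian part lies in weight $-j$ form a subring, and this subring contains $\eta$. It also contains $\ell$. Indeed, $o$ has no Jacobian part, and $H^1(\Sigma)$ vanishes unless $j=2$, in which case $H^1(\Sigma)(1)$ has weight $-2$. By Lemma \ref{bundle-lemm}(2), the subring contains the pullbacks of the generators of $H^*(G)$.

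Let $E_G$ be the minimal model of $H^*(G)$. It is a model of $\Aa(G)$, since $G$ has no odd cohomology and so the relations hold in $H^*_\DB(G)$. By Lemma \ref{bundle-lemm}(1), its odd generators have degree greater than $2\dim Z+1$. Hence a morphism $E_G\to\Aa(Z)$ is determined up to homotopy by the classes of the even generators in $H_\DB^*(Z)$. For the same reason we can choose:
\begin{itemize}
\item a morphism of split algebras $\alpha:E_G\to E_Z$ which gives the Hodge parts of these classes;
\item a closed $\alpha$-derivation $D:(E_G)_\CC\to(E_Z)_\CC$, of degree $-1$ and weight $-j$, which gives their Jacobian parts.
\end{itemize}
Adjoin contractible pairs of generators to $E_G$ to make $\alpha$ surjective, and extend $D$ by zero on them. Lift $D$ to a derivation $\tilde D$ of $(E_G)_\CC$ of the same degree and weight. Put $\zeta=[d,\tilde D]$ and $g=\exp(\zeta)$.

As $D$ is closed, we have $\alpha\zeta=0$. So $\alpha$ is a morphism $(E_G)_g\to E_Z$ of cdga's in mixed Hodge structures. The automorphism $g$ is homotopic to the identity, so $(E_G)_g$ is still a model of $\Aa(G)$. For an even generator $c$ of the minimal model, the two representatives of its class are $c$ and $g^{-1}c$, and
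\[ c-g^{-1}c=d\big(\tilde Dc-\tfrac12\zeta\tilde Dc+\cdots\big). \]
The map $\alpha$ sends the primitive on the right to $Dc$. So the image of $c$ in $H_\DB^*(Z)$ has Hodge part $\alpha(c)$ and Jacobian part $Dc$, up to a sign which we absorb in $D$. Thus $\alpha$ models $\Aa(G)\to\Aa(Z)$. The claim follows, with
\[ E=(E_G\otimes E_P)\times_{E_Z\otimes E_P}E_B \]
and with $g$ acting through $E_G$.

\textit{Step 3: an $A_j$-morphism.} Let $R=H^*(X')$, and let $T\subset T_j(R)$ be generated by the words of weight at most $w$. In degrees at most $w+2$, the cohomology of $E$ agrees with $R$ and so has depth $0$.

We construct a morphism of dga's in Hodge structures $f:T\to E$ by induction on the length of words. In length one we choose cocycle representatives. In length two we use that the identification with $R$ is multiplicative. In greater length the obstructions are cohomology classes of positive depth, so they vanish.

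Next we construct a homotopy between $f$ and $g^{-1}f$ which lowers weights by at least $j$. A word has depth at most $j-1$. So the obstruction at each word is a cohomology class of negative depth and of degree at most $w$, and it vanishes. We obtain a morphism $T\to E_g\simeq S$.

By Lemma \ref{square-lemm}, $\Aa(X')\to S$ is an isomorphism on cohomology in degrees at most $w+2$. The morphism therefore lifts to $\Aa(X')$, one generator at a time. Composing with the restriction to $X$, we get an $A_j$-morphism, defined on the words of weight at most $w$, which lifts
\[ \rho:R\to H=H^*(X). \]

\textit{Step 4: induction.} Let $2\leq i\leq j-1$, and suppose that $\theta_3,\dots,\theta_{i+1}$ vanish. By Step 3 and Lemma \ref{restr-lemm}, $\rho^*\phi_{i+1}$ vanishes in $J\HH^{i+1,-i}(R,H)$. It therefore vanishes in the summand $J\Harr^{i+1,-i}(R,H)$. By Lemma \ref{square-lemm}, $\rho$ is bijective in degrees at most $2M-2=d+1$. Lemma \ref{dual-lemm} and the exactness of $J$ give $\phi_{i+1}=0$, that is, $\theta_{i+2}=0$.
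\end{proof}

\subsection{Non-vanishing of the next obstruction}
Call a mixed Hodge structure \textit{$j$-split} if all the quotients $W_w/W_{w-j-1}$ are direct sums of pure structures. This property passes to substructures and to Tate twists.

\begin{prop}\label{nonvanish-prop}
The obstruction $\theta_{j+2}$ of $X$ is non-zero.
\end{prop}
\begin{proof}
Put $Y=G\times\PP^M$. We first show that $H^{2m}(Y,Z)$ is not $j$-split. The class $\gamma$ of Lemma \ref{bundle-lemm} vanishes in $H^{2m}(Z)$, and $H^{2m-1}(Y)=0$. So $H^{2m}(Y,Z)$ contains an extension
\[ 0\to H^{2m-1}(Z)\to\mathcal E\to\Bbbk(-m)\cdot\gamma\to0. \]
Up to sign, its class is the pullback of $\gamma$ to $H^*_\DB(Z)$, namely $\eta$. By Lemma \ref{toric-lemm}, $H^{2m-1}(Z)$ is split. The class $\eta$ is non-zero and lies in the direct summand $u\otimes H^e(C)$, which has weight $2m-j$. So $\mathcal E$ is not $j$-split.

Let $\mathcal L_1,\dots,\mathcal L_s$ be the pullbacks to $X$ of the line bundles of the exceptional divisors. Let $\tilde X\to X$ be the associated $(\CC^*)^s$-bundle, and let $p:\tilde X\to Y$ be the projection. We show that $H^{2m}(Y,Z)(-s)$ embeds in $H^{2m+s}(\tilde X)$.

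Over the complement $\iota:Y\setminus Z\hookrightarrow Y$, the map $p$ is a trivial $(\CC^*)^s$-bundle. Consider now a point of $Z$ which lies on $Z_i$ exactly for $i\in I$. An embedding of a germ in a smooth germ is unique up to adding coordinates. So on a small polydisc $U$ about this point there are coordinates $(z_i)_{i\in I}$, $y$, $v$, with $z_i\in\CC^a$, in which $Z_i=\{z_i=0,\ y=0\}$.

Blowing up $Z_i$ and passing to the $\CC^*$-bundle amounts to substituting $z_i=t_iz_i'$ and $y=t_iy'$, and removing the locus $\{z_i'=0,\ y'=0\}$. The remaining centres become $\{z_l=0,\ y'=0\}$. Iterating, we find
\[ p^{-1}(U)\cong(\CC^*)^{s-|I|}\times(U'\setminus B). \]
Here $U'$ is the preimage of $U$ under a monomial map, so it is star-shaped, and $B$ is a closed analytic subset of codimension at least $a$. Hence $U'\setminus B$ is $(2a-2)$-connected. It follows that
\[ R^sp_*\Bbbk=\iota_!\Bbbk,\qquad R^qp_*\Bbbk=0\quad\text{for }s<q\leq2a-2. \]

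The top class of the torus gives a morphism $\Bbbk(-s)[-s]\to\iota^*Rp_*\Bbbk$. By adjunction we get a morphism
\[ \iota_!\Bbbk(-s)[-s]\to Rp_*\Bbbk \]
in the derived category of mixed Hodge modules \cite{Sai}. On the underlying complexes of sheaves, it is a section of $\tau_{\leq2a-2}Rp_*\Bbbk\to R^sp_*\Bbbk[-s]$. Since $2m+s\leq2a-2$, it induces an injective morphism of mixed Hodge structures
\[ H^{2m}(Y,Z)(-s)\hookrightarrow H^{2m+s}(\tilde X). \]
So $H^*(\tilde X)$ is not $j$-split.

Suppose now that $\theta_{j+2}=0$. By \eqref{normal-eq}, $\Aa(X)\simeq\Lambda_g$, where $g-1$ lowers weights by at least $j+1$. As $H^1(X)=0$, we have $\Lambda^2=H^2(X)$, and $g$ fixes this space. For the same reason, the class of $\mathcal L_i$ in $H^*_\DB(X)$ is determined by the Hodge class $c_1(\mathcal L_i)\in\Lambda^2$. Therefore $\Aa(\tilde X)$ is modelled by
\[ \big(\Lambda\otimes\Sym(y_1,\dots,y_s)\big)_{g\otimes1},\qquad dy_i=c_1(\mathcal L_i), \]
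where each $y_i$ spans a copy of $\Bbbk(-1)$ in degree one. The cohomology of this complex is a split Hodge structure twisted by an automorphism which is the identity on every $W_w/W_{w-j-1}$. So $H^*(\tilde X)$ is $j$-split, a contradiction.
\end{proof}

\end{document}
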